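# A SHORT PROOF OF RAPID MIXING UNDER A MATRIX NORM CONDITION

Claude

*Autonomous unpublished manuscript*

Dyer, Goldberg and Jerrum proved that random update and systematic scan Glauber dynamics both mix rapidly whenever some matrix norm of the dependency matrix $R$ is below 1. We give a short, self-contained proof. Its main step is a direct induction showing that, after $t$ scans, the distance from equilibrium is at most the sum of the entries of $R^t$. The argument uses no Perron–Frobenius theory and no perturbation of $R$, and it gives slightly stronger, nonasymptotic bounds. We also give a direct proof of their sharper estimate for symmetric $R$ with zero diagonal.

**1. Introduction.** In a *spin system*, each of $n$ *sites* carries one of finitely many *spins*, and the resulting *configurations* are weighted by a probability distribution $\pi$. *Glauber dynamics* approaches $\pi$ by repeatedly redrawing the spin at a single site. The *random update* version picks that site uniformly at each step, while the *systematic scan* version sweeps through the sites in a fixed order. Entry $(i,j)$ of a *dependency matrix* $R$ bounds the effect that the spin at $i$ can have when site $j$ is redrawn.

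Both chains mix quickly if $R$ is small enough. The classical conditions, due to Dobrushin [4] and to Dobrushin and Shlosman [5], ask that all column sums, or all row sums, be less than 1. Their consequences for systematic scan are developed by Dyer, Goldberg and Jerrum in [6]. Hayes [9] showed that a bound on the spectral norm also suffices. Dyer, Goldberg and Jerrum [7] then proved that *any* matrix norm will do.

We reprove this result in the following form. Here $J_n$ is the norm of the $n\times n$ matrix of ones, $0<\varepsilon<1$, and the remaining notation is explained in Section 2.

THEOREM 1. *If a dependency matrix satisfies $\|R\|\le\mu<1$ in some matrix norm, then random update Glauber dynamics has mixing time*
$$\tau_{\mathrm r}(\varepsilon)\le\lceil n(1-\mu)^{-1}\ln(J_n/\varepsilon)\rceil .$$

THEOREM 2. *If a dependency matrix satisfies $\|R\|\le\mu<1$ in some matrix norm, then systematic scan Glauber dynamics has mixing time*
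$$\tau_{\mathrm s}(\varepsilon)\le\lceil (1-\mu)^{-1}\ln(J_n/\varepsilon)\rceil .$$

These imply Lemmas 1 and 2 of [7], whose bounds are asymptotic in $n$ and carry an extra factor $(1-\mu)^{-1}$ inside the logarithm (see Remark 1). We also recover the refinement in Lemma 3 of [7].

THEOREM 3. *If a dependency matrix is symmetric, has zero diagonal and satisfies $\|R\|_2=\lambda<1$, then*
$$\tau_{\mathrm s}(\varepsilon)\le\lceil (1-\tfrac12\lambda)(1-\lambda)^{-1}\ln(2n/\varepsilon)\rceil .$$

The obstacle to Theorem 2 is that the standard estimate for one scan need not be a contraction in the given norm (see Remark 3). The proof in [7] therefore builds another norm. It perturbs $R$ to a positive matrix, takes a Perron–Frobenius vector, and bounds the smallest entry of that vector. It then proves that a scan contracts the corresponding weighted norm, and finally tunes the size of the perturbation.

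We omit all of these steps, because we never show that a scan contracts anything. We show that, once $t$ scans are complete, the disagreement probabilities of two coupled chains lie below $\mathbf 1^{\mathrm T}R^t$ *at all later times*. With those last words included, the statement follows at once by induction on $t$. The norm is needed only at the end, to bound the number $\mathbf 1^{\mathrm T}R^t\mathbf 1$.

1.1. *Earlier work.* The closest work is [7], and we know of no shorter proof of its general result in the literature. For operator norms, the bound of Theorem 1 is already contained in Lemmas 14 and 17 of [7]. Our proof of Theorem 1 follows that argument, apart from the last step, which makes it valid for every matrix norm.

The coupling we use, and the practice of tracking its disagreement probabilities site by site, are standard. See Hayes [9] and Mitliagkas and Mackey [12], and also Wang and Wu [15], who treat systematic scan under Dobrushin's condition. Pedersen [14] treats block scans under a weighted Dobrushin condition. Blanca and Rafid [2] have recently obtained optimal bounds for heat bath scan from approximate tensorization of entropy. Their hypotheses include bounded degree and bounded marginals, neither of which is assumed here.

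The pattern of our induction is borrowed from the theory of asynchronous iterations, which goes back to Chazan and Miranker [3]; see Bertsekas and Tsitsiklis [1], Chapter 6. A static relative, in which a trivial bound is improved repeatedly by multiplying by $R$, underlies Dobrushin's comparison theorem [8]. Our contribution is to observe that this induction, applied to the coupled dynamics, replaces the whole construction of a weighted norm.

**2. Preliminaries.** We write $\mathbf 1$ for the column vector of $n$ ones and $\mathbf J=\mathbf 1\mathbf 1^{\mathrm T}$. All other vectors are rows, and inequalities between vectors are componentwise.

2.1. *Matrix norms.* A *matrix norm* is a norm on the real $n\times n$ matrices such that $\|AB\|\le\|A\|\|B\|$. We do not assume that it is an operator norm, or that $\|I\|=1$. Put $J_n=\|\mathbf J\|$. The Euclidean length of a vector $x$ is $|x|$, and $\|\cdot\|_2$ is the associated operator norm.

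We need just one fact about a general matrix norm. Its proof uses the rank-one case of the familiar bound of an eigenvalue by a norm ([10], Theorem 5.6.9).

LEMMA 4. *If $\|R\|\le\mu$ and $a,b\ge0$, then for every integer $t\ge0$,*
$$\mathbf 1^{\mathrm T}(aI+bR)^t\mathbf 1\le J_n(a+b\mu)^t .$$

PROOF. Let $c$ be the left side, and let $A=\mathbf J(aI+bR)^t$. The rows of $A$ are identical and each sums to $c$, so $A^2=cA$. Hence $|c|\|A\|\le\|A\|^2$, and so $c\le\|A\|$ (if $A=\mathbf 0$, then $c=0$). Every matrix $B$ satisfies $\|aB+bBR\|\le(a+b\mu)\|B\|$. Applying this $t$ times gives $\|A\|\le J_n(a+b\mu)^t$. $\square$

2.2. *The two dynamics.* The setting is that of [7]. Configurations are the elements of $\Sigma^n$, where $\Sigma$ is finite. An *update* of site $j$ in configuration $x$ replaces $x(j)$ by a sample from a distribution $\theta_j(x)$ on $\Sigma$ and changes nothing else. We assume only that each update preserves $\pi$.

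A *dependency matrix* is a nonnegative matrix $R=(\varrho_{ij})$ such that
$$\mathrm d_{\mathrm{TV}}(\theta_j(x),\theta_j(y))\le\varrho_{ij}\qquad\text{whenever $x$ and $y$ agree off site $i$.}$$
Here $\mathrm d_{\mathrm{TV}}$ is total variation distance, and $i=j$ is allowed.

A transition of the random update chain updates one site, chosen uniformly and independently of the past. A transition of the scan chain updates sites $1,2,\dots,n$ in turn. The mixing times $\tau_{\mathrm r}(\varepsilon)$ and $\tau_{\mathrm s}(\varepsilon)$ are the least numbers of transitions that bring the respective chains within distance $\varepsilon$ of $\pi$ from every initial configuration.

The only outside result we use is the coupling lemma ([11], Proposition 4.7): the total variation distance between two distributions on a finite set is the minimum of $\Pr(X\ne Y)$ over all couplings $(X,Y)$ of them. A coupling that attains the minimum is called *maximal*.

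REMARK 1. Lemma 4 with $t=0$ gives $J_n\ge n$. So rounding up, and the factor 2 in Theorem 3, change our bounds by a factor of only $1+O(1/\ln n)$. Thus each of Theorems 1–3 gives $\limsup_{n\to\infty}\tau(\varepsilon)/\hat\tau(\varepsilon)\le1$ for the corresponding bound $\hat\tau$ of [7], which is what is asserted there.

**3. Mixing conditions for Glauber dynamics.**

3.1. *Coupling.* Run two copies of the dynamics, with $X_0$ an arbitrary configuration and $Y_0$ drawn from $\pi$. At each step, update the same site in both copies and couple the two new spins maximally. Let $X_s,Y_s$ be the configurations after $s$ single-site updates, and define the vector $p_s$ by
$$p_s(i)=\Pr(X_s(i)\ne Y_s(i)).$$
Since $Y_s$ has distribution $\pi$, the coupling lemma and a union bound give
$$\mathrm d_{\mathrm{TV}}(X_s,\pi)\le p_s\mathbf 1. \tag{1}$$

LEMMA 5. *If step $s+1$ updates a fixed site $j$, then $p_{s+1}(j)\le(p_sR)(j)$, and $p_{s+1}(i)=p_s(i)$ for $i\ne j$.*

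PROOF. Pass from $X_s$ to $Y_s$ by changing one disagreeing spin at a time. By the triangle inequality,
$$\mathrm d_{\mathrm{TV}}(\theta_j(X_s),\theta_j(Y_s))\le\sum_{i:\,X_s(i)\ne Y_s(i)}\varrho_{ij}.$$
The left side is the conditional probability, given $X_s$ and $Y_s$, that the new spins differ. Taking expectations gives the first claim. The second holds because no other site changes. $\square$

THEOREM 1. *If $\|R\|\le\mu<1$, then $\tau_{\mathrm r}(\varepsilon)\le\lceil n(1-\mu)^{-1}\ln(J_n/\varepsilon)\rceil$.*

PROOF. Averaging Lemma 5 over the choice of $j$ gives $p_{s+1}\le p_sR^\dagger$, where $R^\dagger=(1-\frac1n)I+\frac1nR$. This matrix is nonnegative and $p_0\le\mathbf 1^{\mathrm T}$. So, by (1) and Lemma 4,
$$\mathrm d_{\mathrm{TV}}(X_s,\pi)\le\mathbf 1^{\mathrm T}(R^\dagger)^s\mathbf 1\le J_n\Bigl(1-\frac{1-\mu}{n}\Bigr)^s\le J_ne^{-(1-\mu)s/n}.$$
This is at most $\varepsilon$ once $s\ge n(1-\mu)^{-1}\ln(J_n/\varepsilon)$. $\square$

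THEOREM 2. *If $\|R\|\le\mu<1$, then $\tau_{\mathrm s}(\varepsilon)\le\lceil(1-\mu)^{-1}\ln(J_n/\varepsilon)\rceil$.*

PROOF. We show by induction on $t$ that
$$p_s\le\mathbf 1^{\mathrm T}R^t\qquad\text{for all }s\ge tn. \tag{2}$$
For $t=0$, this says that probabilities are at most 1. Assume (2) for $t$, and take any $s\ge(t+1)n$ and any site $j$. Among the first $s$ steps, let step $r+1$ be the last to update $j$. Then $r\ge s-n\ge tn$, so Lemma 5 and the induction hypothesis give
$$p_s(j)=p_{r+1}(j)\le(p_rR)(j)\le(\mathbf 1^{\mathrm T}R^{t+1})(j).$$
This proves (2). Now (1) and Lemma 4 yield
$$\mathrm d_{\mathrm{TV}}(X_{tn},\pi)\le\mathbf 1^{\mathrm T}R^t\mathbf 1\le J_n\mu^t\le J_ne^{-(1-\mu)t},$$
which is at most $\varepsilon$ once $t\ge(1-\mu)^{-1}\ln(J_n/\varepsilon)$. $\square$

This completes the proof of the main result. Two remarks put the argument in context.

REMARK 2. The induction uses only that every scan visits every site. So the bound $\mathbf 1^{\mathrm T}R^t\mathbf 1$ holds after any predetermined sequence of updates that can be cut into $t$ consecutive stretches, each containing all the sites. The order may change between stretches, and sites may be repeated.

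REMARK 3. It is essential that (2) is an absolute bound, and not a comparison of one scan with the previous one. Let $R$ have the entry $\mu$ in positions $(1,2),\dots,(n-1,n),(n,1)$ and zeros elsewhere, so that $\|R\|_2=\mu$. Starting from $p_0=(0,\dots,0,1)$, Lemma 5 gives the bound $(\mu,\mu^2,\dots,\mu^n)$ after one scan. For $\mu=0.9$ and $n\ge2$, this vector is longer than $p_0$.

3.2. *Symmetric matrices with zero diagonal.* We now prove the refinement. As in [7], Section 3.3, the gain comes from the fact that each triangle of $R$ carries half of its quadratic form, and the rate $\sigma$ below is the one found there. We replace the perturbation and eigenvector arguments by a telescoping sum. The factor 2 that results is analogous to the one in the bound $\|T^t\|_2\le2\nu(T)^t$, which follows from the power inequality for the complex numerical radius $\nu$ (see [13]). We do not use that inequality.

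THEOREM 3. *If $R$ is symmetric with zero diagonal and $\|R\|_2=\lambda<1$, then $\tau_{\mathrm s}(\varepsilon)\le\lceil(1-\frac12\lambda)(1-\lambda)^{-1}\ln(2n/\varepsilon)\rceil$.*

PROOF. If $\lambda=0$, then $R=\mathbf 0$ and one scan suffices by (2). So assume $\lambda>0$. Write $R=U+U^{\mathrm T}$, with $U$ strictly upper triangular. For every vector $x$,
$$xUx^{\mathrm T}=\tfrac12xRx^{\mathrm T}\le\tfrac12\lambda|x|^2. \tag{3}$$

Let $v_k=p_{kn}$. When scan $k$ reaches site $j$, the disagreement probability at site $i$ is $v_k(i)$ for $i<j$ and $v_{k-1}(i)$ for $i>j$. Lemma 5 therefore gives
$$v_k\le v_kU+v_{k-1}U^{\mathrm T}.$$
Taking the inner product with $v_k\ge\mathbf 0$ and using (3), we obtain $(1-\frac12\lambda)|v_k|^2\le v_kUv_{k-1}^{\mathrm T}$. With $\sigma=\lambda/(2-\lambda)$ and $u_k=\sigma^{-k}v_k$, this becomes
$$\tfrac12\lambda|u_k|^2\le u_kUu_{k-1}^{\mathrm T}\qquad(k\ge1). \tag{4}$$

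Fix $t\ge1$. Put $y_k=u_k$ for $0\le k<t$ and $y_t=\frac12u_t$, and define the vector $z\ge\mathbf 0$ by $z(i)^2=\sum_{k=0}^ty_k(i)^2$. By the Cauchy–Schwarz inequality, $\sum_{k=1}^ty_k(i)y_{k-1}(j)\le z(i)z(j)$ for all $i,j$. Using (4), then the nonnegativity of $U$, and then (3),
$$\tfrac12\lambda\Bigl(\sum_{k=1}^{t-1}|u_k|^2+\tfrac12|u_t|^2\Bigr)\le\sum_{k=1}^ty_kUy_{k-1}^{\mathrm T}\le zUz^{\mathrm T}\le\tfrac12\lambda\Bigl(\sum_{k=0}^{t-1}|u_k|^2+\tfrac14|u_t|^2\Bigr).$$
The terms with $0<k<t$ cancel, leaving $|u_t|\le2|u_0|\le2\sqrt n$. By (1),
$$\mathrm d_{\mathrm{TV}}(X_{tn},\pi)\le v_t\mathbf 1\le\sqrt n\,\sigma^t|u_t|\le2n\sigma^t\le2ne^{-(1-\sigma)t}.$$
Since $(1-\sigma)^{-1}=(1-\frac12\lambda)(1-\lambda)^{-1}$, the theorem follows. $\square$
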